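\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\mw}{\mathcal{W}}
\newcommand{\mom}{\mathrm{m}_2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dive}{div}

\title[Critical mass in fourth-order aggregation-diffusion PDEs]{Critical mass, asymptotic profiles and mass quantisation in fourth-order aggregation-diffusion equations}
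\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mass-critical Cahn--Hilliard-type equation with backward degenerate diffusion, for which global weak solutions were known strictly below a critical mass. In every dimension we prove global existence at the critical mass itself, with an $H^1$ bound uniform in time. We also identify the long-time profile for general data: a unique self-similar solution below the critical mass, and a rescaled stationary droplet at it. In one dimension we determine all masses that carry a global dissipative solution. If the mass is supercritical and not an integer multiple of the critical one, every such solution blows up in finite time, whatever its energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
\partial_t\rho=-\dive(\rho\nabla\Delta\rho)-\chi\Delta\rho^m,\qquad m=2+\tfrac2d,
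\end{equation}
for probability densities on $\Rd$, $d\ge1$. With this exponent the two terms on the right have the same homogeneity under mass-preserving dilations, and the parameter $\chi>0$ decides which one prevails. It plays the role of the mass: a solution of mass $M$ of the equation with coefficient one corresponds to $\chi=M^{2/d}$.

Equation \eqref{eq} is the $2$-Wasserstein gradient flow of the free energy
\[
\mf[u]=\frac12\int|\nabla u|^2-\frac{\chi}{m-1}\int u^m .
\]
Let $C_{GN}$ be the best constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|u\|_m^m\le C_{GN}\|\nabla u\|_2^2\,\|u\|_1^{2/d},\qquad\text{and set}\quad \chi_c:=\frac{m-1}{2C_{GN}} .
\end{equation}
The energy controls $\|\nabla u\|_2$ if $\chi<\chi_c$. At $\chi=\chi_c$ it is non-negative, but it vanishes on arbitrarily concentrated densities.

For $d=1$, \eqref{eq} is a long-wave unstable thin-film equation \cite{BP98}. Bertozzi and Pugh \cite{BP00} proved blow-up for data of negative energy, and Witelski, Bernoff and Bertozzi \cite{WBB} identified the critical mass. Existence below that mass is in \cite{LWb}. Self-similar solutions, their masses and their linear stability are studied in \cite{Ber,WBB,SP,Sle}. In higher dimensions, Liu and Wang \cite{LW} found the optimisers of \eqref{GN} and proved blow-up for negative energy.

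Our starting point is the theorem of Carrillo, Esposito, Falc\'o and Fern\'andez-Jim\'enez \cite[Theorem 2.2]{CEFF}. It gives global weak solutions in any dimension for $\chi<\chi_c$, and for all smaller exponents. It does not cover $\chi=\chi_c$, and the long-time behaviour is listed there as an open problem. Since then, Bian \cite{Bi1,Bi2} has studied steady states and obtained thresholds for $m>2+2/d$. Convergence to self-similarity is known for $\chi=0$ \cite{CT,MMS}. Parsch \cite{Par} proved exponential convergence for small second-order perturbations of the confined one-dimensional equation, under growth conditions that exclude \eqref{eq}.

We improve the theorem of \cite{CEFF} in three ways, which to our knowledge are new even for $d=1$. We reach the endpoint $\chi=\chi_c$ and rule out blow-up there in both finite and infinite time. We find the asymptotic profile for every $\chi\le\chi_c$, without symmetry or smallness assumptions. Finally, for $d=1$ we show that beyond $\chi_c$ global existence fails for \emph{every} initial datum, except at the values $\chi=k^2\chi_c$, $k\in\mathbb N$.

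The existence proof uses the JKO scheme \cite{JKO,AGS} and the flow interchange technique \cite{MMS}, as in \cite{CEFF}. Combining compactness of almost optimisers with a virial identity is the approach of Blanchet, Carrillo and Lauren\c{c}ot \cite{BCL} to the critical Keller--Segel model. To get a bound uniform in time we prove a localised virial inequality whose errors are paid for by the energy dissipation. Uniqueness of self-similar profiles rests on moving planes \cite{GNN,BN} and on a convexity property of $\mf$ among radially decreasing densities. For the latter we use the height function of Delgadino, Yan and Yao \cite{DYY}. They interpolate this function linearly, whereas we interpolate a power of its derivative, in the spirit of \cite{BBL,DS}. The blow-up theorem comes from a first integral for almost self-similar states.

Some questions remain. We obtain no convergence rates, and we do not decide whether the spreading alternative in Theorem \ref{thm:long}(2) occurs. We prove the blow-up theorem only for $d=1$. Uniqueness of solutions is still unknown, so our results are proved for all solutions satisfying the energy and entropy inequalities.

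Section \ref{sec:main} states the results. Section \ref{sec:energy} contains the static analysis of the energy, and Section \ref{sec:jko} the existence theory. Long-time behaviour is treated in Section \ref{sec:long} and supercritical masses in Section \ref{sec:1d}.

\section{Main results and preliminaries}\label{sec:main}

We write $\mom(u)=\int|x|^2u$, $\me[u]=\int u\log u$, $\mw_q$ for the $q$-Wasserstein distance, and
\[
p=m-1=1+\tfrac2d,\qquad \kappa=\frac{\chi m}{p},\qquad b=\frac1{d+4}.
\]
Let $X$ be the set of probability densities $u\in H^1(\Rd)$ with $\mom(u)<\infty$. The flux of $u\in X$ is the distribution
\begin{equation}\label{J}
\langle J[u],\xi\rangle=\int\Big(\tfrac12|\nabla u|^2\dive\xi+\nabla u\cdot D\xi\,\nabla u+u\nabla u\cdot\nabla\dive\xi-\chi u^m\dive\xi\Big),
\end{equation}
where $\xi\in C_c^\infty(\Rd;\Rd)$. For $u\in H^2$, integration by parts gives
\begin{equation}\label{J2}
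J[u]=\nabla(u\Delta u)-\Delta u\,\nabla u+\chi\nabla u^m .
\end{equation}
The dissipation is $\md[u]=\sup_\xi\big(2\langle J[u],\xi\rangle-\int|\xi|^2u\big)$. It is lower semicontinuous in $H^1$. It is finite exactly when $J[u]=uv$ for some $v=v[u]\in L^2(u\,dx)$, and then $\md[u]=\int|v|^2u$.

\begin{defn}[Dissipative solution]\label{def}
A dissipative solution of \eqref{eq} on $[0,T)$, $T\le\infty$, with datum $\rho_0\in X$ is a narrowly continuous curve $\rho:[0,T)\to X$, with $\rho(0)=\rho_0$, such that for all $0\le s<t<T$:
\begin{enumerate}
\item[i)] $\rho\in L^\infty(0,t;H^1)\cap L^2(0,t;H^2)$;
\item[ii)] $\int\varphi\rho(t)-\int\varphi\rho(s)=\int_s^t\langle J[\rho],\nabla\varphi\rangle$ for all $\varphi\in C_c^\infty(\Rd)$;
\item[iii)] $F(t)+\int_s^t\md[\rho]\le F(s)\le\mf[\rho_0]$, where $F$ is a right-continuous function equal to $\mf[\rho(\cdot)]$ almost everywhere;
\item[iv)] $\me[\rho(t)]+\frac12\int_s^t\|\Delta\rho\|_2^2\le\me[\rho(s)]+\frac{\kappa^2}2\int_s^t\!\int\rho^{2p}$.
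\end{enumerate}
It is global if $T=\infty$.
\end{defn}

Conditions i) and ii) are the weak formulation of \cite{CEFF}, with the $L^q$ bounds given by the Sobolev embedding. Such solutions exist for a short time for every $\chi$ (Proposition \ref{prop:local}).

\begin{thm}\label{thm:global}
Let $d\ge1$ and $\chi\le\chi_c$. Every $\rho_0\in X$ is the initial datum of a global dissipative solution. If $\chi=\chi_c$, every dissipative solution satisfies
\[
\|\nabla\rho(t)\|_2\le C_d\|\nabla\rho_0\|_2\quad\text{for all }t,
\]
with $C_d$ depending only on the dimension.
\end{thm}

We call $u\in X\cap H^2$ a \emph{profile} if $J[u]=bxu$; then $t^{-db}u(t^{-b}x)$ is a self-similar solution. Let $U$ be the radial optimiser of \eqref{GN} with unit mass and support $\overline{B_1}$, and let $U_{a,\lambda}(x)=\lambda^{-d}U((x-a)/\lambda)$. The \emph{width} $\lambda[u]$ of $u\in X$ is defined by
\[
\int u^m=\lambda[u]^{-(d+2)}\int U^m .
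\]

\begin{thm}\label{thm:long}
Let $d\ge1$ and let $\rho$ be a global dissipative solution.
\begin{enumerate}
\item If $\chi<\chi_c$, there is exactly one profile $u_*$. It is radially decreasing and compactly supported, and as $t\to\infty$,
\[
t^{db}\rho(t,t^b\,\cdot)\to u_*\quad\text{in }L^1\cap H^1\text{ and in }\mw_2 .
\]
\item If $\chi=\chi_c$ and $\lambda(t)=\lambda[\rho(t)]$, there are points $a(t)$ such that as $t\to\infty$,
\[
\lambda(t)^d\rho\big(t,a(t)+\lambda(t)\,\cdot\big)\to U\quad\text{in }L^1\cap H^1 .
\]
Moreover, either $\rho(t)$ converges in $L^1\cap H^1$ to a single steady state $U_{a_\infty,\lambda_\infty}$, or $\lambda(t)\to\infty$ and $\lambda(t)=o(t^b)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:1d}
Let $d=1$, so that $\chi_c=2\pi^2/3$. Equation \eqref{eq} has a global dissipative solution for some initial datum if and only if
\[
\chi\le\chi_c\qquad\text{or}\qquad\chi=k^2\chi_c\ \text{ for some }k\in\mathbb N .
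\]
For any other $\chi$ and any $\rho_0\in X$, every maximal dissipative solution has a finite lifespan $T$, and $\limsup_{t\uparrow T}\|\rho(t)\|_4=\infty$.
\end{thm}

In terms of the mass, the exceptional values are the integer multiples of the critical mass.

\subsection{Preliminaries}

\emph{Compactness.} Put $X_K=\{u\in X:\|\nabla u\|_2\le K\}$. Since $2<m<2p$ and $2p$ is Sobolev-subcritical, $X_K$ is bounded in $L^{q_0}$ for some $q_0>2p$. For $f,g\in X_K$, mollifying at scale $\eps$ gives $\|f-g\|_2\le2K\eps+C\eps^{-(d+1)/2}\mw_1(f,g)^{1/2}$. By interpolation there is a modulus of continuity $\omega_K$ with
\begin{equation}\label{mod}
\|f-g\|_q\le\omega_K(\mw_1(f,g)),\qquad 2\le q\le2p .
\end{equation}
A subset of $X_K$ with bounded second moments is relatively compact in $\mw_1$ and in $L^q$ for $1\le q\le 2p$. On such a set, $\me$ is bounded and continuous and $\mf$ is lower semicontinuous. If $u_n\to u$ in this set and $\limsup\mf[u_n]\le\mf[u]$, then $u_n\to u$ in $H^1$.

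\smallskip
\emph{Virial identity.} Let $\md[u]<\infty$. By a cut-off argument, $\int uv\cdot\xi$ is given by \eqref{J} for every smooth $\xi$ with bounded first and second derivatives. In particular,
\begin{equation}\label{vir}
\int uv=0,\qquad\int uv\cdot x=(d+2)\mf[u].
\end{equation}
A dissipative solution solves the continuity equation with velocity $v[\rho]$. It is therefore locally absolutely continuous in $\mw_2$ \cite[Theorem 8.3.1]{AGS}, and continuous in $L^q$ for $1\le q\le2p$. Lower semicontinuity gives $\mf[\rho(t)]\le F(t)$ for \emph{every} $t$, and \eqref{vir} gives
\begin{equation}\label{mom}
\mom(\rho(t))=\mom(\rho_0)+2(d+2)\int_0^tF .
\end{equation}
Definition \ref{def} is invariant under $\rho\mapsto\ell^d\rho(\ell^{d+4}t,\ell x)$.

\smallskip
\emph{Radial densities.} Let $\mr$ be the class of radial probability densities $w=w(r)$, supported in some $\overline{B_R}$, such that
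\[
w\in C^2([0,R]),\qquad w'(0)=0>w''(0),\qquad w'<0\text{ on }(0,R),\qquad w(R)=0 .
\]
We use the following criterion. Let $w\in C^1(\Rd)$ be a radial probability density with $\{w>0\}=B_R$. Suppose that $\Delta w|_{B_R}$ is continuous up to the boundary and non-decreasing in $r$. Then
\begin{equation}\label{crit}
w\in\mr\qquad\text{and}\qquad\Delta w(R^-)>0 .
\end{equation}
Indeed, $\Delta w$ has zero integral over $B_R$ and does not vanish identically. So $\Delta w(0)<0<\Delta w(R^-)$, and $r^{d-1}w'(r)=\int_0^r\sigma^{d-1}\Delta w\,d\sigma<0$ on $(0,R)$.

\smallskip
\emph{Optimisers.} By \cite{LW} (see also \cite[Proposition 3.3]{CEFF}), \eqref{GN} has a radially non-increasing optimiser, unique up to multiples and dilations. It is compactly supported and $C^1$. With our normalisation, $\Delta U+\frac{\chi_cm}{p}U^p$ is constant in $B_1$, so $U\in\mr$ by \eqref{crit}. Since $U'<0$ on $(0,1)$, the equality case of the P\'olya--Szeg\H{o} inequality \cite{BZ} shows that every non-negative optimiser of unit mass is some $U_{a,\lambda}$.

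\section{Properties of the energy functional}\label{sec:energy}

\subsection{Critical mass}
In this subsection $\chi=\chi_c$. For $0\le f\in L^1\cap H^1$, \eqref{GN} reads
\begin{equation}\label{coer}
\mf[f]\ge\tfrac12\big(1-\|f\|_1^{2/d}\big)\|\nabla f\|_2^2 .
\end{equation}
The first lemma is a standard application of concentration-compactness.

\begin{lem}[Almost minimisers]\label{lem:cc}
For every $\eps>0$ there is $\eta>0$ with the following property. If $u\in X$, $\lambda=\lambda[u]$ and $\lambda^{d+2}\mf[u]\le\eta$, then $\|\lambda^du(a+\lambda\,\cdot)-U\|_{L^1\cap H^1}\le\eps$ for some $a\in\Rd$.
\end{lem}

\begin{proof}
By scaling, it suffices to consider a sequence with $\lambda[u_n]=1$ and $\mf[u_n]\to0$. Then $\|\nabla u_n\|_2\to\|\nabla U\|_2$. As $\|u_n\|_m\not\to0$, \cite[Lemma I.1]{Lio} yields translates of a subsequence converging weakly in $H^1$ and a.e.\ to some $u$ of mass $\mu\in(0,1]$. Apply the Brezis--Lieb lemma \cite{BL} in $L^1$ and $L^m$, and \eqref{GN} to $u$ and $u_n-u$. This gives
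\[
\|\nabla U\|_2^2=C_{GN}^{-1}\int U^m\le\mu^{2/d}\|\nabla u\|_2^2+(1-\mu)^{2/d}\big(\|\nabla U\|_2^2-\|\nabla u\|_2^2\big).
\]
Hence $\mu=1$ and $\|\nabla u\|_2=\|\nabla U\|_2$. The convergence is thus strong in $L^1\cap H^1$. The limit is an optimiser of width one, that is, a translate of $U$.
\end{proof}

Fix a smooth radial function $\phi$ with $\phi=|x|^2/2$ on $B_3$, $0<\phi''(r)\le1$, and $\phi''(r)=r^{-2}$ for large $r$. Then $\phi$ is convex and $\nabla\phi$ is bounded. The weight $g=\Delta\phi$ satisfies $0<g\le d$ and $|\nabla g|+|\Delta g|\le Cg$. By \eqref{J},
\[
I[u]:=\langle J[u],\nabla\phi\rangle=\int\Big(\tfrac12g|\nabla u|^2+\nabla u\cdot D^2\phi\,\nabla u-\tfrac12u^2\Delta g-\chi gu^m\Big).
\]
The next lemma bounds $I$ below \emph{linearly} in the mass lying away from the droplet.

\begin{lem}[Localised virial inequality]\label{lem:tail}
There are $\eps_0,c>0$, depending only on $d$, such that
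\[
I[u]\ge c\int_{|x|>2}u\qquad\text{for all }u\in X\text{ with }\|u-U\|_{L^1\cap H^1}\le\eps_0 .
\]
\end{lem}

\begin{proof}
For $1\le r\le2$ let $y(r)=\int_{|x|>r}(u+g|\nabla u|^2)$. Since $U=0$ outside $B_1$, we have $y(1)\le C\eps_0\le1$ for small $\eps_0$.

\step{Step 1:} Cutting off the tail. Let $1\le r<r+h\le2$. Choose a smooth $0\le\zeta\le1$, equal to $1$ on $B_r$ and to $0$ outside $B_{r+h}$, with $|\Delta\zeta|\le Ch^{-2}$. On $B_3$ the integrand of $I$ is $d+2$ times that of $\mf$. We also have $D^2\phi\ge0$ and $\|\nabla(\zeta u)\|_2^2=\int\zeta^2|\nabla u|^2-\int u^2\zeta\Delta\zeta$. Therefore
\[
I[u]\ge(d+2)\mf[\zeta u]+\frac12\int_{|x|>r+h}g|\nabla u|^2-Ch^{-2}\int_{|x|>r}g\,(u^2+u^m).
\]
For small $\eps_0$, $\|\nabla(\zeta u)\|_2\ge\|\nabla u\|_{L^2(B_1)}\ge\frac12\|\nabla U\|_2$. So \eqref{coer} gives $\mf[\zeta u]\ge c\int_{|x|>r+h}u$.

\step{Step 2:} The error is superlinear. Cover $\{|x|>r\}$ by the components of $\{r<|x|<2+\sqrt d\}$ and the unit lattice cubes lying outside $B_2$. On each such set $Q$, the weight $g$ is comparable to a constant $g_Q\le d$. With $\alpha_Q=\int_Qu$ and $e_Q=\int_Q|\nabla u|^2$, the Gagliardo--Nirenberg inequalities on $Q$ give, uniformly in $Q$ and $r$,
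\[
\int_Qu^2\le C\big(e_Q^{\frac d{d+2}}\alpha_Q^{\frac4{d+2}}+\alpha_Q^2\big),\qquad\int_Qu^m\le C\big(e_Q\alpha_Q^{2/d}+\alpha_Q^m\big).
\]
Thus $\int_Qg(u^2+u^m)\le C(\alpha_Q+g_Qe_Q)^{1+\gamma}$ with $\gamma=\frac2{d+2}$. Summing over $Q$ and using Step 1,
\begin{equation}\label{iter}
y(r+h)\le C_1I[u]+C_1h^{-2}y(r)^{1+\gamma}.
\end{equation}

\step{Step 3:} De Giorgi iteration. We claim that $y(2)\le2C_1I[u]$, which proves the lemma. Suppose not, and put $y_j=y(2-2^{-j})\ge y(2)$. Then $C_1I[u]<y_{j+1}/2$, so \eqref{iter} gives $y_{j+1}\le8C_14^jy_j^{1+\gamma}$. For small $\eps_0$, induction yields $y_j\le4^{-j/\gamma}y_0$. Hence $y(2)=0$ and $4^jy_j^{1+\gamma}\to0$. Letting $j\to\infty$ in \eqref{iter} gives $I[u]\ge0$, contrary to $0=y(2)>2C_1I[u]$.
\end{proof}

\subsection{Self-similarity}
Now $\chi>0$ is arbitrary, and $\ml[u]=\mf[u]+\frac b2\mom(u)$. A priori a profile is only in $H^2$, so we first need to separate the components of its support.

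\begin{lem}[Splitting]\label{lem:split}
Let $0\le u\in H^2(\Rd)$, and let $w\in H^1(\Rd)$ satisfy $w(x)\in\{0,u(x)\}$ a.e. Then $\Delta w=\one_{\{w>0\}}\Delta u$.
\end{lem}

\begin{proof}
We have $\nabla w=\one_{\{w>0\}}\nabla u$ a.e. For $\varphi\in C_c^\infty$, testing $\Delta u$ with $\varphi\min(w/\eps,1)$ gives
\[
-\int\varphi\min(w/\eps,1)\Delta u=\int\min(w/\eps,1)\nabla w\cdot\nabla\varphi+\frac1\eps\int_{\{0<w<\eps\}}\varphi|\nabla u|^2 .
\]
Take first $w=u$. Since $\Delta u=0$ a.e.\ on $\{u=0\}$, the last term tends to zero as $\eps\to0$. For general $w$, the last term is dominated by the one for $u$ with a test function larger than $|\varphi|$. Let $\eps\to0$.
\end{proof}

\begin{prop}[Radial symmetry]\label{prop:sym}
Every profile $u$ belongs to $\mr\cap C^1(\Rd)$. If $\{u>0\}=B_R$, there is a constant $\sigma$ such that $V=\frac b2|x|^2-\sigma$ satisfies
\begin{equation}\label{EL}
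-\Delta u-\kappa u^p+V=0\ \text{ in }B_R,\qquad V\ge0\ \text{ outside }B_R .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1:} Truncation of the pressure. Let $q=-\Delta u-\kappa u^p+\frac b2|x|^2\in L^2_{loc}$. By \eqref{J2}, the equation $J[u]=bxu$ means
\[
\nabla(uq)=q\nabla u .
\]
In particular $uq\in W^{1,1}_{loc}$. Let $G\in C_c^1(\R)$ and $q_\eps=uq/(u+\eps)$. The map $(s,f)\mapsto(s+\eps)G(f/(s+\eps))$ is $C^1$ with bounded gradient on $\{s\ge0\}$, so the chain rule gives
\[
\nabla\big((u+\eps)G(q_\eps)\big)=\big(G(q_\eps)+G'(q_\eps)(q-q_\eps)\big)\nabla u .
\]
By dominated convergence, $\nabla(uG(q))=G(q)\nabla u$. Letting $G\uparrow\one_{(-k,k)}$ we find $u_k:=u\one_{\{|q|<k\}}\in H^1$. By Lemma \ref{lem:split},
\[
-\Delta u_k=\big(\kappa u_k^p+q-\tfrac b2|x|^2\big)\one_{\{u_k>0\}}\le\kappa u_k^{2/d}u_k+k .
\]
Since $u_k^{2/d}\in L^d(\Rd)$, the local boundedness estimate for subsolutions \cite[Theorem 4.1]{HL} shows that $u_k\in L^\infty(\Rd)$; for $d=1$ this is immediate. So $\Delta u_k$ is locally bounded, and $u_k\in W^{2,r}_{loc}\cap C^1$ for all $r<\infty$.

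Let $\Omega$ be a component of the open set $\{u_k>0\}$. In $\Omega$ we have $u=u_k$ a.e.\ and $\nabla q=0$, so $q$ equals a constant $\sigma$. The function $w=u_k\one_\Omega$ is $C^1$, because $\nabla u_k=0$ on $\{u_k=0\}$. By Lemma \ref{lem:split},
\begin{equation}\label{obst}
-\Delta w=(\kappa w^p-V)\one_{\{w>0\}},\qquad V=\tfrac b2|x|^2-\sigma .
\end{equation}

\step{Step 2:} $\Omega$ is bounded. We use the non-degeneracy argument for obstacle problems \cite{Caf}. If $x_0\in\Omega$ and $|x_0|$ is large, then $\Delta w\ge\frac b4|x_0|^2$ in $\Omega\cap B_1(x_0)$. The function $w-\frac b{8d}|x_0|^2|x-x_0|^2$ is subharmonic there, positive at $x_0$, and non-positive on $\partial\Omega$. It is therefore positive somewhere on $\partial B_1(x_0)$, and $\frac b{8d}|x_0|^2\le\|w\|_\infty$.

\step{Step 3:} Moving planes. Fix a unit vector $e$ and $\ell\ge0$. Let $\Sigma_\ell=\{x\cdot e>\ell\}$, let $x^\ell$ be the reflection of $x$ in $\partial\Sigma_\ell$, and put $w_\ell(x)=w(x^\ell)$. For $x\in\Sigma_\ell$ we have $V(x)\ge V(x^\ell)$, with strict inequality if $\ell>0$. We claim that
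\begin{equation}\label{mp}
-\Delta(w-w_\ell)\le C(w-w_\ell)\quad\text{a.e. in }A_\ell:=\{x\in\Sigma_\ell:w>w_\ell\},
\end{equation}
with $C$ independent of $\ell$. Where $w_\ell>0$, this follows from \eqref{obst}. Where $w_\ell=0$, it suffices to show that $V(x)\ge0$. If $V(x)<0$, both $x$ and $x^\ell$ lie in the ball $\{V<0\}$, where $w$ is superharmonic. Then $w(x)>0$ forces $w(x^\ell)>0$, a contradiction.

Test \eqref{mp} with $(w-w_\ell)_+\one_{\Sigma_\ell}$ and use the Faber--Krahn inequality. We obtain $c_0>0$ such that either $A_\ell$ is empty or $|A_\ell|\ge c_0$.

The set $A_\ell$ is empty for large $\ell$. Let $\ell_0\ge0$ be the least number such that it is empty for all $\ell\ge\ell_0$, and suppose $\ell_0>0$. In $\Omega\cap\Sigma_{\ell_0}$ we have $w_{\ell_0}\ge w>0$ and $-\Delta(w_{\ell_0}-w)>0$, so $w_{\ell_0}>w$ there. As $A_\ell\subset\Omega$, dominated convergence gives $|A_\ell|\to0$ as $\ell\uparrow\ell_0$. So $A_\ell$ is empty for $\ell$ near $\ell_0$, a contradiction. Thus $\ell_0=0$ for every $e$, and $w$ is radial and non-increasing.

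\step{Step 4:} Conclusion. For every $k$, each component of $\{u_k>0\}$ is a ball centred at the origin. So there is at most one component, and $q$ is constant on it. These balls overlap for different $k$, so the constant does not depend on $k$. Hence $u=u_k=w$ for large $k$. In $B_R$, the function $\Delta u=V-\kappa u^p$ is increasing in $r$. By \eqref{crit}, $u\in\mr$ and $V(R)=\Delta u(R^-)>0$.
\end{proof}

Given $w\in\mr$ and $0\le s<1$, define the height $h(s)$ as in \cite{DYY}, and the radius $r(s)\in(0,R]$, by
\[
\int\min(w,h(s))\,dx=s,\qquad w(r(s))=h(s).
\]
Then $h'=|B_1|^{-1}r^{-d}$, and $r$ is $C^1$ with $r'<0$ on $(0,1)$. We use the variable
\[
z(s)=r(s)^{-(d+2)},\qquad\text{so that}\quad h(s)=\frac1{|B_1|}\int_0^sz^{1/p}.
\]
Since $w''(0)<0$, the quantity $1-s=\int(w-h(s))_+$ is comparable to $r(s)^{d+2}$. So $(1-s)z(s)$ is bounded above and below by positive constants.

Let $w_0,w_1\in\mr$ have variables $z_0,z_1$, and put $z_\theta=(1-\theta)z_0+\theta z_1$ for $\theta\in[0,1]$. Define $r_\theta,h_\theta$ by the last display. Define a radial function by $w_\theta(r_\theta(s))=h_\theta(s)$, with $w_\theta=0$ outside $B_{r_\theta(0)}$. It is bounded, continuous and non-increasing, with mass $\int_0^1|B_1|r_\theta^dh_\theta'\,ds=1$.

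\begin{lem}[Hidden convexity]\label{lem:convex}
We have $w_\theta\in X$ and $\|w_\theta-w_0\|_\infty\le C\theta$. The map $\theta\mapsto\ml[w_\theta]$ is convex, and strictly convex if $w_0\ne w_1$.
\end{lem}

\begin{proof}
We drop the index $\theta$. We have $w'(r)=h'/r'$ and $z'=(d+2)r^{-d-3}|r'|$. A change of variables and the layer-cake formula give
\begin{align*}
\int|\nabla w|^2&=d|B_1|\int_0^1\frac{(h')^2r^{d-1}}{|r'|}\,ds=\frac{d(d+2)}{|B_1|}\int_0^1\frac{z^2}{z'}\,ds,\\
\int w^m&=m\int_0^1h^p\,ds=\frac m{|B_1|^p}\int_0^1\Big(\int_0^sz^{1/p}\Big)^pds,\\
\mom(w)&=\frac d{d+2}\int_0^1r^2\,ds=\frac d{d+2}\int_0^1z^{-\frac2{d+2}}\,ds .
\end{align*}
The first expression is convex in $z$, because $(\alpha,\beta)\mapsto\alpha^2/\beta$ is convex for $\beta>0$. In particular it is finite, so $w_\theta\in X$. The second is concave in $z$ by the reverse Minkowski inequality, since $1/p<1$. The third is strictly convex.

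Finally, $z_1/z_0$ is bounded above and below, so $|r_\theta-r_0|+|h_\theta-h_0|\le C\theta$. As $w_0$ is Lipschitz,
\[
|w_\theta(r_\theta)-w_0(r_\theta)|\le|h_\theta-h_0|+|w_0(r_0)-w_0(r_\theta)|\le C\theta .
\]
Outside the support of $w_\theta$ we have $w_0\le C|r_\theta(0)-r_0(0)|\le C\theta$.
\end{proof}

\begin{prop}[Uniqueness and non-existence]\label{prop:uniq}
There is at most one profile, and there is none if $\chi\ge\chi_c$.
\end{prop}

\begin{proof}
Let $w_0$ be a profile and $w_1\in\mr\setminus\{w_0\}$. The functions $w_\theta$ have unit mass, and they and their supports are uniformly bounded. Since $m>2$, Taylor expansion gives
\[
\ml[w_\theta]-\ml[w_0]\ge\int(-\Delta w_0-\kappa w_0^p+V)(w_\theta-w_0)-C\|w_\theta-w_0\|_2^2 .
\]
By \eqref{EL}, the integral equals $\int_{|x|>R}Vw_\theta\ge0$. Hence $\ml[w_\theta]\ge\ml[w_0]-C\theta^2$, and strict convexity yields
\begin{equation}\label{strict}
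\ml[w_1]>\ml[w_0].
\end{equation}
Two different profiles would satisfy \eqref{strict} in both directions, which proves uniqueness.

By \eqref{vir}, $(d+2)\mf[w_0]=b\,\mom(w_0)$, so $\ml[w_0]>0$. If $\chi\ge\chi_c$, then $\ml[U_{0,\lambda}]\le\frac b2\lambda^2\mom(U)$. This contradicts \eqref{strict} for small $\lambda$.
\end{proof}

\section{Existence of dissipative solutions via the JKO scheme}\label{sec:jko}

\subsection{Local existence}
For $\chi\ge\chi_c$ the energy is not coercive. We therefore run the scheme of \cite{CEFF} under a gradient constraint, and show that the constraint is initially inactive.

\begin{prop}[Local existence and continuation]\label{prop:local}
Let $\chi>0$ and $K\in\mathbb N$. There is $T_K>0$ such that every $\rho_0\in X_{K-1}$ is the datum of a dissipative solution on $[0,T_K)$ with values in $X_K$. A dissipative solution on a bounded interval $[0,T)$ which is bounded in $H^1$ can be continued beyond $T$.
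\end{prop}

\begin{proof}
\textbf{Step 1:} The constrained scheme. For $\bar u\in X_K$ and $r>0$, the problem
\begin{equation}\label{jko}
\min_{u\in X_K}\Big\{\mf[u]+\frac1{2r}\mw_2^2(u,\bar u)\Big\}
\end{equation}
has a solution by the direct method. Fix $\tau>0$, put $\rho^0=\rho_0$, and let $\rho^{k+1}$ solve \eqref{jko} with $\bar u=\rho^k$ and $r=\tau$. For $t\in(k\tau,(k+1)\tau]$, let $\rho_\tau(t)=\rho^{k+1}$. Let $\tilde\rho_\tau(t)$ solve \eqref{jko} with $\bar u=\rho^k$ and $r=t-k\tau$; this is De Giorgi's interpolant. Since $\mf$ is bounded on $X_K$, we have $\sum_k\mw_2^2(\rho^{k+1},\rho^k)\le C_K\tau$, and
\begin{equation}\label{hold}
\mw_2(\rho_\tau(t),\rho_\tau(s))\le C_K\sqrt{|t-s|+\tau},\qquad\mw_2(\tilde\rho_\tau(t),\rho_\tau(t))\le C_K\sqrt\tau .
\end{equation}
Both interpolants have energy at most $\mf[\rho_0]$. By \eqref{mod} and \eqref{hold} there is $T_K>0$ such that, for $\tau\le T_K$ and $t\le2T_K$, each of their values $u$ satisfies
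\[
\|\nabla u\|_2^2\le\|\nabla\rho_0\|_2^2+\frac{2\chi}p\int(u^m-\rho_0^m)\le(K-1)^2+\tfrac12<K^2 .
\]

\step{Step 2:} Discrete relations. As the constraint is inactive, we may vary such a minimiser $u$ along $(\mathrm{id}+\eps\xi)_\#u$. The computation in \cite[Section 4.2]{CEFF} gives $J[u]=u\,(\mathrm{id}-\mathcal T)/r$, where $\mathcal T$ is the optimal map from $u$ to $\bar u$. Thus $\md[u]=\mw_2^2(u,\bar u)/r^2$. De Giorgi's identity \cite[Theorem 3.1.4]{AGS} then reads
\begin{equation}\label{dg}
\mf[\rho^{k+1}]+\frac12\int_{k\tau}^{(k+1)\tau}\big(\md[\rho_\tau]+\md[\tilde\rho_\tau]\big)\,dt=\mf[\rho^k].
\end{equation}
Taylor expansion also gives, for $\varphi\in C_c^\infty$,
\begin{equation}\label{dw}
\Big|\int\varphi\,(\rho^{k+1}-\rho^k)-\tau\langle J[\rho^{k+1}],\nabla\varphi\rangle\Big|\le C\,\mw_2^2(\rho^{k+1},\rho^k).
\end{equation}
The heat flow $u_s$ preserves $X_K$, and along it
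\[
-\frac d{ds}\mf[u_s]=\|\Delta u_s\|_2^2+\kappa\int u_s^p\Delta u_s\ge\frac12\|\Delta u_s\|_2^2-\frac{\kappa^2}2\int u_s^{2p}.
\]
So the flow interchange argument of \cite{MMS} and \cite[Lemma 4.2]{CEFF} applies unchanged, and gives
\begin{equation}\label{de}
\me[\rho^{k+1}]+\frac\tau2\|\Delta\rho^{k+1}\|_2^2\le\me[\rho^k]+\frac{\tau\kappa^2}2\int(\rho^{k+1})^{2p}.
\end{equation}

\step{Step 3:} The limit $\tau\to0$. By \eqref{hold}, there is a subsequence along which $\rho_\tau(t)$ and $\tilde\rho_\tau(t)$ converge for every $t$, in $L^q$ for $1\le q\le2p$, to a continuous curve $\rho(t)\in X_K$. By \eqref{de}, $\rho_\tau$ is bounded in $L^2(0,T_K;H^2)$. Interpolating and extracting again, $\rho_\tau(t)\to\rho(t)$ in $H^1$ for a.e.\ $t$. Summing \eqref{dw} and \eqref{de} and passing to the limit gives i), ii) and iv).

The functions $\mf[\rho_\tau(\cdot)]$ are non-increasing. Hence $\mf[\rho(\cdot)]$ agrees a.e.\ with a right-continuous non-increasing function $F\le\mf[\rho_0]$. For $t'<t$ and small $\tau$ we have $\mf[\tilde\rho_\tau(t)]\le\mf[\rho_\tau(t')]$. At a.e.\ continuity point $t$ of $F$ this gives $\limsup\mf[\tilde\rho_\tau(t)]\le\mf[\rho(t)]$. So $\tilde\rho_\tau(t)\to\rho(t)$ in $H^1$ as well. Now sum \eqref{dg}, and use Fatou's lemma and the lower semicontinuity of $\md$. This gives iii) for a.e.\ $s<t$, and hence for all $s<t$ by right-continuity.

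\step{Step 4:} Continuation. Let $\rho$ be bounded in $H^1$ on $[0,T)$. Then $F$ is bounded below, so $\int_0^T\md[\rho]<\infty$, and $\rho(t)$ has a $\mw_2$-limit $\rho(T)\in X$. By iv), $\rho\in L^2(0,T;H^2)$, and by lower semicontinuity $\mf[\rho(T)]\le F(T^-)$. Attaching a local solution with datum $\rho(T)$ therefore preserves i)--iv).
\end{proof}

By iteration, every $\rho_0\in X$ yields a dissipative solution which is either global, or unbounded in $H^1$ on a bounded time interval.

\subsection{A uniform bound at the critical mass}
Let $\chi=\chi_c$, so that $F\ge0$. Fix a smooth, radial, non-decreasing function $\psi$, equal to $|x|^2/2$ on $B_4$ and constant outside $B_5$. Define the truncated variance
\[
\Psi[u]=\iint\psi(x-y)u(x)u(y)\,dx\,dy .
\]
Along a dissipative solution, $\Psi(t)=\Psi[\rho(t)]$ is locally absolutely continuous, and
\[
\Psi'=2\iint\nabla\psi(x-y)\cdot v(x)\,\rho(x)\rho(y)\,dx\,dy .
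\]

\begin{lem}\label{lem:psi}
There are $c,C>0$, depending only on $d$, such that the following holds for a.e.\ $t$. Suppose that $\lambda\le1$ and $\|\lambda^d\rho(t,a+\lambda\,\cdot)-U\|_{L^1\cap H^1}\le\eps_0$, and put $\delta=\int_{|x-a|>2\lambda}\rho(t)$. Then
\[
\Psi'(t)\ge c\,\delta-C\md[\rho(t)].
\]
\end{lem}

\begin{proof}
Let $\xi(x)=\lambda\nabla\phi((x-a)/\lambda)$. By Lemma \ref{lem:tail} and scaling,
\[
\int\rho v\cdot\xi\ge c\lambda^{-(d+2)}\delta\ge c\delta .
\]
The kernel $k(x,y)=\nabla\psi(x-y)-\xi(x)+\xi(y)$ is bounded by a constant depending only on $d$. It vanishes when both points lie in $B_{2\lambda}(a)$. Using $\int\rho v=0$ and the Cauchy--Schwarz inequality,
\[
\tfrac12\Psi'=\int\rho v\cdot\xi+\iint k(x,y)\cdot v(x)\,\rho(x)\rho(y)\ge c\delta-C\sqrt{\delta\,\md[\rho]} .
\]
Young's inequality concludes the proof.
\end{proof}

\begin{prop}[The width cannot collapse]\label{prop:width}
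For every $\theta\in(0,1)$ there is $\eta_\theta=\eta_\theta(d)>0$ with the following property. Let $\rho$ be a dissipative solution and $\lambda(t)=\lambda[\rho(t)]$. If $0<\ell\le\lambda(s)$ and $\ell^{d+2}F(s)\le\eta_\theta$, then $\lambda(t)>\theta\ell$ for all $t\ge s$.
\end{prop}

\begin{proof}
By scaling we may take $\ell=1$. Let $\eps\le\eps_0$, and let $\eta_\theta\le\eps$ be given by Lemma \ref{lem:cc}. Suppose the claim fails. Since $\lambda$ is continuous, there are $s\le t_1<t_2$ with $\lambda(t_1)=1$, $\lambda(t_2)=\theta$, and $\lambda\le1$ on $[t_1,t_2]$.

At every time in this interval, $\lambda^{d+2}\mf[\rho]\le F(s)\le\eta_\theta$. So Lemmas \ref{lem:cc} and \ref{lem:psi} apply, and iii) gives
\[
\Psi(t_2)\ge\Psi(t_1)-C\int_{t_1}^{t_2}\md[\rho]\ge\Psi(t_1)-C\eps .
\]
On the other hand, $\Psi[U_{a,\lambda}]=\lambda^2\Psi[U]$ for $\lambda\le1$, and $\Psi$ is Lipschitz on probability densities for the $L^1$ norm. Hence $\Psi(t_1)\ge\Psi[U]-C\eps$ and $\Psi(t_2)\le\theta^2\Psi[U]+C\eps$. We obtain $(1-\theta^2)\Psi[U]\le3C\eps$, which is false for small $\eps$.
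\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
By Proposition \ref{prop:local}, it suffices to bound $\|\nabla\rho\|_2$. For $\chi<\chi_c$, \eqref{GN} gives $(1-\chi/\chi_c)\|\nabla\rho(t)\|_2^2\le2\mf[\rho_0]$. For $\chi=\chi_c$, apply Proposition \ref{prop:width} with $s=0$, $\theta=1/2$ and
\[
\ell^{-(d+2)}=\max\big\{\lambda(0)^{-(d+2)},\,F(0)/\eta_{1/2}\big\}\le C\|\nabla\rho_0\|_2^2 .
\]
We get $\int\rho(t)^m\le C\|\nabla\rho_0\|_2^2$. Finally, $\frac12\|\nabla\rho(t)\|_2^2\le\mf[\rho_0]+\frac\chi p\int\rho(t)^m$.
\end{proof}

\section{Long-time behaviour}\label{sec:long}

Let $\rho$ be a global dissipative solution, with $\chi>0$ arbitrary for the moment. Since $F$ is non-increasing and $\mom\ge0$, \eqref{mom} forces $F\ge0$. For $t\ge1$ put
\[
u(t,y)=t^{db}\rho(t,t^by),\qquad L(t)=t^{(d+2)b}F(t)+\tfrac b2t^{-2b}\mom(\rho(t))\ge0 .
\]
Then $\ml[u(t)]\le L(t)$, with equality for a.e.\ $t$. Define
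\[
\md_b[u]=\int|v[u]-by|^2u\,dy .
\]
Using iii), \eqref{vir}, \eqref{mom} and $(d+4)b=1$, we find in the sense of measures
\begin{align*}
L'&\le-t^{(d+2)b}\Big(\md[\rho]-\frac{2b(d+2)}tF+\frac{b^2}{t^2}\mom(\rho)\Big)\\
&=-t^{(d+2)b}\int\Big|v-\frac{bx}t\Big|^2\rho=-\frac1t\,\md_b[u(t)].
\end{align*}
Consequently $L$ decreases to a limit $L_\infty\ge0$, and
\begin{equation}\label{lyap}
\int_1^\infty\md_b[u(t)]\,\frac{dt}t<\infty,\qquad F(t)\le Ct^{-(d+2)b},\qquad\mom(u(t))\le C .
\end{equation}

\begin{lem}[Limits are profiles]\label{lem:lim}
Let $t_n\to\infty$, and suppose that $u$ is bounded in $H^1$ on $\bigcup_n[t_n,2t_n]$. Then there is a profile $u_*$ such that, along a subsequence, $u(t_n)\to u_*$ in $L^1\cap H^1$ and in $\mw_2$.
\end{lem}

\begin{proof}
We have $\me[\rho(t)]=\me[u(t)]-db\log t$, $\|\Delta\rho\|_2^2=t^{-1}\|\Delta u\|_2^2$ and $\int\rho^{2p}=t^{-1}\int u^{2p}$. So iv) gives $\int_{t_n}^{2t_n}\|\Delta u\|_2^2\,dt/t\le C$. With \eqref{lyap}, we can choose $s_n\in[t_n,2t_n]$ such that $u_n=u(s_n)$ satisfies
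\[
\|\Delta u_n\|_2\le C,\qquad\md_b[u_n]\to0,\qquad\ml[u_n]=L(s_n).
\]
A subsequence converges in $L^1\cap H^1$ to some $u_*\in X\cap H^2$. Passing to the limit in \eqref{J} shows that $u_*$ is a profile. By \eqref{vir},
\[
b\,\mom(u_n)=(d+2)\mf[u_n]+o(1)\to(d+2)\mf[u_*]=b\,\mom(u_*).
\]
Hence $u_n\to u_*$ in $\mw_2$, and $L_\infty=\ml[u_*]$.

The curve $u$ solves the continuity equation with velocity $(v[u]-by)/t$. Therefore
\[
\mw_2(u(t_n),u_n)\le\int_{t_n}^{2t_n}\md_b[u]^{1/2}\,\frac{dt}t\to0 .
\]
So $u(t_n)\to u_*$ in $\mw_2$, and thus in $L^q$ for $1\le q\le 2p$. Since $\limsup\ml[u(t_n)]\le L_\infty=\ml[u_*]$, the convergence also holds in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Let $\chi<\chi_c$. By \eqref{GN} and \eqref{lyap}, $u$ is bounded in $H^1$ on $[1,\infty)$. So Lemma \ref{lem:lim} applies to every sequence $t_n\to\infty$. In particular a profile exists, and (1) follows from Propositions \ref{prop:sym} and \ref{prop:uniq}. From now on let $\chi=\chi_c$.

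\step{Step 1:} Convergence of the shape. We claim that $\lambda(t)=o(t^b)$. Otherwise there are $c>0$ and $t_n\to\infty$ with $\lambda(t_n)\ge ct_n^b$. By \eqref{lyap}, after decreasing $c$, Proposition \ref{prop:width} applies with $s=t_n$, $\ell=ct_n^b$ and $\theta=1/2$. It bounds $\int u(t)^m$ on the intervals $[t_n,2t_n]$, uniformly in $n$. As $\mf[u(t)]$ is bounded, $u$ is bounded in $H^1$ on these intervals. Lemma \ref{lem:lim} then produces a profile, which contradicts Proposition \ref{prop:uniq}.

The claim and \eqref{lyap} give $\lambda(t)^{d+2}F(t)\to0$. Lemma \ref{lem:cc} now provides the points $a(t)$.

\step{Step 2:} Convergence of the width. Fix $\theta<1$. For all large $s$, Proposition \ref{prop:width} applies with $\ell=\lambda(s)$ and gives $\liminf_{t\to\infty}\lambda(t)\ge\theta\lambda(s)$. Hence $\lambda(t)$ has a limit $\lambda_\infty\in(0,\infty]$. If $\lambda_\infty=\infty$, we are in the second alternative.

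\step{Step 3:} Convergence of the centre. Let $\lambda_\infty<\infty$. By scaling we may assume $\lambda_\infty<1$. For $\lambda\le1$, the function $\psi*U_{a,\lambda}$ is radially non-decreasing about $a$, and it equals $\frac12|x-a|^2$ plus a constant on $B_3(a)$. By Step 1, $\psi*\rho(t)-\psi*U_{a(t),\lambda(t)}\to0$ in $C^2(\Rd)$. So for large $t$, the function $\psi*\rho(t)$ has a unique minimum point $\bar a(t)$. Moreover $\bar a(t)-a(t)\to0$, and the Hessian at $\bar a(t)$ tends to the identity.

By the implicit function theorem applied to $\nabla\psi*\rho(t)=0$, the curve $\bar a$ is locally absolutely continuous. Using $\int\rho v=0$ and Lemma \ref{lem:psi}, we get for a.e.\ large $t$
\[
|\bar a'|\le C\Big|\int\big(D^2\psi(\bar a-y)-\mathrm I\big)v\rho\,dy\Big|\le C\sqrt{\delta\,\md[\rho]}\le C\Psi'+C'\md[\rho],
\]
with constants $C,C'$ independent of $t$. Since $\Psi$ is bounded and $\int_0^\infty\md[\rho]<\infty$, the point $\bar a(t)$ converges to some $a_\infty$. Thus $\rho(t)\to U_{a_\infty,\lambda_\infty}$ in $L^1\cap H^1$.
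\end{proof}

\section{Supercritical masses in one dimension}\label{sec:1d}

Let $d=1$, so that $m=4$ and $C_{GN}=9/(4\pi^2)$ \cite{WBB}. Put $M=\sqrt{\chi_c/\chi}=\sqrt{2\pi^2/(3\chi)}$. This is the mass of a stationary droplet. For $0\le K<A$,
\begin{equation}\label{arc}
\int_K^A\frac{s\,ds}{\sqrt{\frac{2\chi}3s(A^3-s^3)}}=\frac M\pi\arccos\big((K/A)^{3/2}\big).
\end{equation}
The next result assumes no bound on $u_n$, so the sequence may concentrate at several scales.

\begin{prop}[Quantisation]\label{prop:quant}
Suppose that $u_n\in X\cap H^2(\R)$ and $\eps_n:=\md_b[u_n]^{1/2}\to0$. Then $M\ge1$ or $1/M\in\mathbb N$.
\end{prop}

\begin{proof}
We drop the index $n$ where possible.

\step{Step 1:} A first integral. By \eqref{J2}, $J[u]=S'$, where
\[
S=uu''-\tfrac12(u')^2+\chi u^4\in L^1(\R).
\]
Since $S'=uv\in L^1$, the function $S$ is continuous and vanishes at $\pm\infty$. By the Cauchy--Schwarz inequality, for all $x$,
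\begin{equation}\label{S}
\Big|S(x)+b\int_x^\infty yu\,dy\Big|\le\eps_n,\qquad\Big|S(x)-b\int_{-\infty}^xyu\,dy\Big|\le\eps_n .
\end{equation}
If $u(x_0)=0$, then $S(x_0)=0$. Indeed, $u\in C^1$ and $u'(x_0)=0$. So $S(x_0)\ne0$ would give $|u''|\ge c/u\ge c'/|x-x_0|$ near $x_0$, contrary to $u''\in L^2$.

On $\{u>0\}$ the function $u$ is $C^2$. There, with $P=\frac{(u')^2}{2u}+\frac\chi3u^3$, we have
\begin{equation}\label{P}
(\sqrt u)''=\frac{S-\chi u^4}{2u^{3/2}},\qquad P'=\frac{Su'}{u^2}.
\end{equation}
By \eqref{S}, $S_n(0)\le\eps_n$. After passing to a subsequence, one of the following two cases occurs.

\step{Step 2:} The case $S_n(0)\le-\beta<0$. Let $I$ be the component of $\{S<0\}$ containing the origin. Since $|S(x)-S(0)|\le\eps_n+b|x|$, for large $n$ it contains $(-r_0,r_0)$, where $r_0=\beta/(2b)$. At a finite endpoint of $I$ we have $S=0$. By \eqref{S}, the mass beyond such an endpoint is at most $\eps_n/(br_0)$. Hence $\int_Iu\to1$.

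On $I$ we have $u>0$, and $\sqrt u$ is strictly concave by \eqref{P}. Since $u$ is integrable, $I$ is bounded. It splits into at most two intervals of strict monotonicity, separated by the point where $u$ attains $A=\max_{\bar I}u$. On each of them $dP/du=S/u^2<0$, so $P\ge\frac\chi3A^3$. In other words, $(u')^2\ge\frac{2\chi}3u(A^3-u^3)$. By \eqref{arc} with $K=0$, each interval carries mass at most $M/2$. Therefore $1\le M$.

\step{Step 3:} The case $S_n(0)\to0$. Now \eqref{S} gives $\int|y|u_n\to0$, and then $\|S_n\|_\infty\to0$. Fix $\Lambda>1$. For every $r>0$ we have $\int_{\{u_n\le\Lambda\}}u_n\le2\Lambda r+r^{-1}\int|y|u_n$, so
\begin{equation}\label{low}
\int_{\{u_n\le\Lambda\}}u_n\to0 .
\end{equation}
Let $n$ be so large that $\|S\|_\infty<\chi$, and let $I$ be a component of $\{u>1\}$. It is a bounded interval, with $u=1$ at its endpoints. By \eqref{P}, $\sqrt u$ is strictly concave on $I$. So $u$ increases to a maximum $A$, where $P=\frac\chi3A^3$, and then decreases. Integrating $dP/du=S/u^2$ along either branch,
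\[
\Big|P-\frac\chi3A^3\Big|\le\|S\|_\infty\Big(\frac1u-\frac1A\Big)\le\|S\|_\infty(A^3-u^3).
\]
Thus $(u')^2=(1+o(1))\frac{2\chi}3u(A^3-u^3)$, uniformly over all points of all components. By \eqref{arc},
\[
\int_Iu=(1+o(1))\,\frac{2M}\pi\arccos(A^{-3/2}).
\]
Let $k_n$ be the number of components with $A>\Lambda$. The mass outside them tends to zero by \eqref{low}. Hence
\[
(1-o(1))\,k_nM\,\tfrac2\pi\arccos(\Lambda^{-3/2})\le1\le(1+o(1))\,k_nM+o(1).
\]
In particular $k_n$ is bounded. So for every $\Lambda>1$ there is an integer $k$ with
\[
1\le kM\le\frac\pi{2\arccos(\Lambda^{-3/2})}.
\]
Letting $\Lambda\to\infty$ gives $1/M\in\mathbb N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
Suppose that a global dissipative solution exists. By \eqref{lyap}, which holds for every $\chi$, there are times $t_n$ with $u(t_n)\in H^2$ and $\md_b[u(t_n)]\to0$. Proposition \ref{prop:quant} gives $\chi\le\chi_c$ or $\chi=k^2\chi_c$.

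Conversely, the case $\chi\le\chi_c$ is Theorem \ref{thm:global}. If $\chi=k^2\chi_c$, let $\rho=\frac1k\sum_{j=1}^kU_{3j,1}$. The summands have disjoint supports, $\rho\in H^2$, and $\rho''+\kappa\rho^3$ is constant on $\{\rho>0\}$. Hence $J[\rho]=0$. Also $\|\rho''\|_2^2=-\kappa\int\rho^3\rho''$, which gives iv) by Young's inequality. So $\rho$ is a stationary dissipative solution.

For any other $\chi$, a maximal solution therefore has a finite lifespan. By Proposition \ref{prop:local} it is unbounded in $H^1$. Since $\mf[\rho(t)]\le\mf[\rho_0]$, it is unbounded in $L^4$.
\end{proof}

\end{document}
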